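\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb, paralist}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\newenvironment{remark}{\begin{rmk}\pushQED{\qed}}{\popQED\end{rmk}}

\newcommand{\rH}{\mathrm{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Tor}{Tor}

\title{Non-licci ideals of prescribed deviation and type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

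\begin{abstract}
Guerrieri, Ni and Weyman conjectured that a non-licci perfect ideal of codimension $c$, deviation $d$ and type $t$ exists whenever the graph $T_{c-1,d+1,t+1}$ is not a Dynkin diagram. We prove this over every field for all but nine triples $(c,d,t)$. In particular, the conjecture holds in codimension 6 and in every codimension at least 8.
\end{abstract}

\section*{Introduction.}

An ideal is licci if it lies in the linkage class of a complete intersection. For $c \ge 3$ and $d,t \ge 1$, Guerrieri--Ni--Weyman \cite[Conjecture 8.19(b)]{gnw} predict that there is a non-licci perfect ideal of codimension $c$, deviation $d$ and type $t$ as soon as the graph $T_{c-1,d+1,t+1}$ is not a Dynkin diagram, that is, as soon as
\begin{equation} \label{eqn:nondynkin} \tag{$*$}
\frac{1}{c-1} + \frac{1}{d+1} + \frac{1}{t+1} \le 1.
\end{equation}
We construct such an ideal, over any field, for every triple satisfying \eqref{eqn:nondynkin} other than
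\begin{equation} \label{eqn:nine} \tag{$**$}
\begin{gathered}
(4,2,2),\quad (4,3,2),\quad (4,2,3),\quad (7,2,1),\quad (7,1,2),\\
(5,3,1),\quad (5,1,3),\quad (5,4,1),\quad (5,1,4).
\end{gathered}
\end{equation}
This is Theorem~\ref{thm:main}. We do not decide these nine cases. The proof has two parts. First, by following products in Koszul homology through a sequence of links, we raise the deviation and the type independently inside a linkage class. This reduces the problem to seven examples. Second, we build five of the seven from two complete intersections of quadrics, each carrying an element of square zero whose homology needs very few generators. That the examples are not licci follows from a degree criterion of Huneke--Ulrich \cite{hu}.

The case $c=3$ is a theorem of Christensen--Veliche--Weyman \cite{cvw}, who also combine the Huneke--Ulrich criterion with linkage. In codimension 4, the non-licci Gorenstein ideals with nine generators are well known (see \cite{cgnw}), and examples for $(4,2,4)$ and $(4,4,2)$ are noted in \cite[\S 8.5]{gnw}. More examples come from hypersurface sections and from Johnson's work on sums of ideals \cite{johnson}. These sources leave infinitely many triples open, among them all those of the form $(c,2,1)$, $(c,2,2)$ and $(c,3,2)$ that satisfy \eqref{eqn:nondynkin}. Two rings that were studied for other reasons, by Mastroeni--Schenck--Stillman \cite{mss} and by Berkovits--Nekrasov \cite{bn}, are close to our Gorenstein examples; see Remark~\ref{rmk:explicit}.


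\section{Linkage and Koszul homology.}

In this section and the next, $(R,\fm,k)$ is a regular local ring of dimension $c \ge 3$. An $\fm$-primary ideal $I$ is perfect of codimension $c$. Its {\bf deviation} is $d(I) = \mu(I) - c$, where $\mu$ is the minimal number of generators, and its {\bf type} $t(I)$ is the dimension of the socle of $R/I$. If $\alpha = \alpha_1, \dots, \alpha_c$ is a regular sequence with $(\alpha) \subsetneq I$, then $J = (\alpha) : I$ is $\fm$-primary and $I = (\alpha) : J$. We say that $I$ and $J$ are {\bf linked} by $\alpha$ \cite{ps}.

Let $(\bK_\bullet, \partial)$ be the Koszul complex on a regular system of parameters of $R$, and put
\[
\rH_\bullet(M) = \rH_\bullet(\bK \otimes_R M) = \Tor^R_\bullet(M,k).
\]
For $M$ of finite length with Matlis dual $M^\vee$, the self-duality of $\bK$ gives a natural duality between $\rH_i(M^\vee)$ and $\rH_{c-i}(M)$. The algebra $\rH_\bullet(R/I)$ is graded-commutative, and $\rH_c(R/I)$ is the socle of $R/I$. For $f \in I$, choose $\eps \in \bK_1$ with $\partial \eps = f$, and let $[f] \in \rH_1(R/I)$ be the class of $\eps$. This class does not depend on the choice of $\eps$, and $f \mapsto [f]$ identifies $I/\fm I$ with $\rH_1(R/I)$. If $\alpha$ is a regular sequence of length $c$, then $\rH_\bullet(R/(\alpha))$ is the exterior algebra on $[\alpha_1], \dots, [\alpha_c]$. In particular, the socle of $R/(\alpha)$ is generated by the determinant of any matrix that expresses $\alpha$ in terms of the parameters (see \cite[\S 2.3]{bh}).

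Since $\fm I$ is $\fm$-primary, prime avoidance shows that any $c$ classes in $I/\fm I$ can be represented by a regular sequence. We will use this without further comment.

The only obstruction to being licci that we need is the Artinian case of \cite[Corollary 5.13]{hu}.

\begin{theorem}[Huneke--Ulrich] \label{thm:hu}
Let $S = k[x_1, \dots, x_c]$ be standard graded, and let $I$ be a homogeneous ideal generated in degrees at least $e$ such that $S/I$ is Artinian with top degree $s$. If $s + c \le (c-1)e$, then the localization of $I$ at $(x_1, \dots, x_c)$ is not licci.
\end{theorem}

Here $s+c$ is the largest shift in the last module of the minimal free resolution of $S/I$.


\section{Raising the deviation and the type.}

It is well known that the behavior of Betti numbers under linkage is governed by products in $\rH_\bullet(R/I)$; see \cite{akm, cvw}. We need the following form of this principle.

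\begin{lemma} \label{lem:link}
Let $I$ and $J$ be $\fm$-primary ideals linked by $\alpha$, and assume that $[\alpha_1], \dots, [\alpha_c]$ are linearly independent in $\rH_1(R/I)$. Let $r$ be the dimension of the subspace of $\rH_{c-1}(R/I)$ spanned by the products of $c-1$ of these classes. Then
\[
t(J) = d(I), \qquad d(J) = t(I) - r.
\]
If $r=0$, then the classes $[\alpha_i]$ are also linearly independent in $\rH_1(R/J)$, and the product of any $c-1$ of them vanishes in $\rH_{c-1}(R/J)$.
\end{lemma}

\begin{proof}
Put $A = R/(\alpha)$. The inclusion $J/(\alpha) \to A$ is Matlis dual to the surjection $A \to R/I$, and the same holds with $I$ and $J$ exchanged. Hence $t(J) = \mu(I/(\alpha)) = d(I)$ and $\mu(J/(\alpha)) = t(I)$. In the exact sequence
\[
\rH_1(J/(\alpha)) \to \rH_1(A) \to \rH_1(R/J) \to \rH_0(J/(\alpha)) \to 0,
\]
the first map is dual to $\rH_{c-1}(A) \to \rH_{c-1}(R/I)$, which has rank $r$. So $\mu(J) = c - r + t(I)$.

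If $r=0$, then $\rH_1(A) \to \rH_1(R/J)$ is injective, so we can apply what we have proved with $I$ and $J$ exchanged. It gives $d(I) = t(J) - r'$, where $r'$ is the analogue of $r$ for $J$. Therefore $r'=0$.
\end{proof}

A {\bf frame} for an $\fm$-primary ideal $I$ is a sequence $\gamma_1, \dots, \gamma_{c+1}$ of linearly independent elements of $\rH_1(R/I)$. For $i<j$, let $\pi_{i,j} \in \rH_{c-1}(R/I)$ be the product of all members of the frame except $\gamma_i$ and $\gamma_j$. The next lemma follows these products through a basic double link \cite{lr, gm}.

\begin{lemma} \label{lem:double}
Suppose that $I$ has a frame with $\pi_{c,c+1} = 0$. Then the linkage class of $I$ contains an $\fm$-primary ideal $I'$ with $d(I') = d(I)$ and $t(I') = t(I)+1$, and $I'$ has a frame whose products $\pi'_{i,j}$ satisfy
\begin{compactenum}[\rm (a)]
\item $\pi'_{i,j} = 0$ if $i < j \le c-1$,
\item $\pi'_{i,j} = 0$ if $i \le c-1 < j$ and $\pi_{i,j} = 0$.
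\end{compactenum}
\end{lemma}

\begin{proof}
Write $\gamma_i = [f_i]$ with $f_1, \dots, f_c$ a regular sequence, and choose $\eps_i \in \bK_1$ with $\partial \eps_i = f_i$. Let $P = (f_1, \dots, f_{c-1})$, let $u \in \fm$ be a nonzerodivisor on $R/P$, and choose $\eta \in \bK_1$ with $\partial \eta = u$. We set
\[
I' = P + uI.
\]
Since $\mu(I) > c$, the ideal $J = (P,f_c) : I$ is linked to $I$. Suppose that $zJ \subset (P, uf_c)$. As $f_c \in J$ is a nonzerodivisor on $R/P$, we have $z \equiv uz'$ modulo $P$ for some $z'$, and then $z'J \subset (P,f_c)$, so $z' \in I$. Conversely, $I'J \subset (P,uf_c)$. Thus $I' = (P,uf_c) : J$ is linked to $J$.

Multiplication by $u$ is an isomorphism $I/P \to I'/P$, and $f_1, \dots, f_{c-1}$ are linearly independent modulo $\fm I'$ because they are so modulo $\fm I$. Hence $\mu(I') = \mu(I)$, and
\[
[f_1],\ \dots,\ [f_{c-1}],\ [uf_c],\ [uf_{c+1}]
\]
is a frame for $I'$. To find the type, we use the exact sequence
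\begin{align} \label{eqn:double}
0 \to R/I \xrightarrow{u} R/I' \to R/(P,u) \to 0.
\end{align}
The space $\rH_c(R/(P,u))$ is one-dimensional, spanned by the class of $\eta \wedge \eps_1 \wedge \cdots \wedge \eps_{c-1}$. In $\bK \otimes R/I'$, the boundary of this element is $u\, \eps_1 \wedge \cdots \wedge \eps_{c-1}$. So the connecting map sends its class to $\pi_{c,c+1} = 0$, and it follows that $t(I') = t(I)+1$.

The classes $[uf_c]$ and $[uf_{c+1}]$ are represented by $f_c \eta$ and $f_{c+1}\eta$, so their product is zero. This proves (a). They are also represented by $u\eps_c$ and $u\eps_{c+1}$. Hence, for $i \le c-1 < j$, the product $\pi'_{i,j}$ is the image of $\pi_{i,j}$ under the map $\rH_{c-1}(R/I) \to \rH_{c-1}(R/I')$ induced by \eqref{eqn:double}. This proves (b).
\end{proof}

\begin{proposition} \label{prop:raise}
Let $I$ be an $\fm$-primary ideal with $d(I) \ge 1$ such that every product of $c-1$ elements of $\rH_1(R/I)$ is zero. Then for all $d \ge t(I)$ and $t \ge d(I)$, the linkage class of $I$ contains an $\fm$-primary ideal of deviation $d$ and type $t$.
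\end{proposition}

\begin{proof}
Since $c \ge 3$, the sets $\{1,2\}$ and $\{c,c+1\}$ are disjoint. After each application of Lemma~\ref{lem:double}, we reorder the new frame by exchanging its first two members with its last two. By (a), the reordered frame again satisfies $\pi_{c,c+1}=0$, so the lemma can be applied any number of times. Moreover, if all products other than $\pi_{1,2}$ vanish before such a step, then by (a) and (b) the same is true after it.

Starting from any frame for $I$, we perform $d - t(I)$ steps. We get an ideal $I_1$ with $d(I_1) = d(I)$ and $t(I_1) = d$, and a frame $\gamma_1, \dots, \gamma_{c+1}$ for $I_1$ in which all products other than $\pi_{1,2}$ vanish. Let $\alpha$ be a regular sequence representing $\gamma_1, \dots, \gamma_c$, and let $J = (\alpha) : I_1$. Since $\pi_{i,c+1} = 0$ for all $i \le c$, Lemma~\ref{lem:link} applies with $r=0$. It gives $d(J) = d$ and $t(J) = d(I)$. As $d \ge 1$, its last assertion shows that $[\alpha_1], \dots, [\alpha_c]$ extends to a frame for $J$ with $\pi_{c,c+1} = 0$. We finish by performing $t - d(I)$ steps starting from $J$.
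\end{proof}


\section{Non-licci ideals.}

From now on $k$ is an arbitrary field and all polynomial rings are standard graded.

Let $A$ be the quotient of $S = k[x_1, \dots, x_c]$ by a regular sequence of $c$ forms of the same degree $e \ge 2$. A {\bf balanced pair} of size $(c,d,t)$ consists of two ideals $\fa, \fb \subset A$, minimally generated by $d \ge 1$ and $t \ge 1$ forms of degree $e$ respectively, such that $\fa = \ann(\fb)$. Since $A$ is Artinian and Gorenstein, we also have $\fb = \ann(\fa)$. So exchanging $\fa$ and $\fb$ gives a balanced pair of size $(c,t,d)$.

\begin{proposition} \label{prop:balanced}
Suppose that there is a balanced pair of size $(c_0,d_0,t_0)$ with $c_0 \ge 3$. Then for all $c \ge c_0$, $d \ge d_0$ and $t \ge t_0$, the ring $R = k[x_1, \dots, x_c]_{(x_1, \dots, x_c)}$ has an $\fm$-primary ideal of deviation $d$ and type $t$ which is not licci.
\end{proposition}

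\begin{proof}
Extending $\fa$ and $\fb$ to the free $A$-algebra $A[v]/(v^e)$ gives a balanced pair of size $(c_0+1,d_0,t_0)$, so we may assume that $c = c_0$. Let $I \subset S$ be the preimage of $\fb$. It is minimally generated by $c+t_0$ forms of degree $e$. The socle of $A$ lies in degree $c(e-1)$, and the pairing into the socle identifies the dual of $S/I$ with $\fa$. Hence the socle of $S/I$ has dimension $d_0$ and lies in degree $s = c(e-1)-e$. Since $s+c = (c-1)e$, the ideal $IR$ is not licci by Theorem~\ref{thm:hu}.

A product of $c-1$ homogeneous elements of $\rH_1(S/I)$ has internal degree $(c-1)e$, whereas $\bK_{c-1} \otimes S/I$ vanishes in internal degrees above $s+c-1 = (c-1)e-1$. So all such products are zero. Now apply Proposition~\ref{prop:raise} to $IR$, which has deviation $t_0$ and type $d_0$.
\end{proof}


\subsection{Blocks.}

A {\bf block} of size $(n,\ell)$ is a triple $(B,a,L)$, where $B$ is a complete intersection of $n$ quadrics in $n$ variables, $a \in B_2$ is nonzero, and $L \subset B_1$ is a subspace of dimension $\ell$ such that
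\[
\ann(a) = (a) + (L).
\]
In other words, multiplication by $a$ is a differential on $B$ whose homology is generated by $L$. For example, $B = k[u,v]/(u^2,v^2)$ with $a = uv$ and $L = B_1$ is a block of size $(2,2)$. In four variables, one generator is enough.

\begin{proposition} \label{prop:block}
The ring
\[
B = k[x,y,z,w]/(x^2-w^2,\ y^2,\ yz-xw,\ z^2-xy),
\]
together with $a = xz$ and $L = kw$, is a block of size $(4,1)$.
\end{proposition}

\begin{proof}
The relations $y^2=0$, $z^2 = xy$, $x^3 = xw^2 = yzw$ and $w^2 = x^2$ show in turn that $y$, $z$, $x$ and $w$ are nilpotent. So $B$ is an Artinian complete intersection, of length 16. Its socle is generated by
\[
\det \begin{bmatrix}
x & 0 & 0 & -w\\
0 & y & 0 & 0\\
-w & 0 & y & 0\\
-y & 0 & z & 0
\end{bmatrix} = yzw^2 - y^3w = x^2yz.
\]
In $B$ we have
\[
wa = yz^2 = xy^2 = 0, \qquad a^2 = x^3y = y^2zw = 0.
\]
So multiplication by $a$ induces a surjection $B/(a,w) \to aB$. The ring
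\[
B/(a,w) = k[x,y,z]/(x^2,\ y^2,\ xz,\ yz,\ z^2-xy)
\]
has basis $1,x,y,z,xy$, and its socle is spanned by $xy$. Since $a \cdot xy = x^2yz \ne 0$, the surjection is injective. Hence $a \ne 0$ and $\ann(a) = (a,w)$.
\end{proof}


\subsection{Results and proofs.}

\begin{theorem} \label{thm:main}
Let $c \ge 3$ and $d,t \ge 1$ satisfy \eqref{eqn:nondynkin}, and assume that $(c,d,t)$ is not one of the nine triples \eqref{eqn:nine}. Then for every field $k$, the ring $k[x_1, \dots, x_c]_{(x_1, \dots, x_c)}$ has a perfect ideal of codimension $c$, deviation $d$ and type $t$ which is not licci.
\end{theorem}

By Proposition~\ref{prop:balanced}, it is enough to find a few balanced pairs. Most of them come from blocks.

\begin{proposition} \label{prop:pairs}
Let $(B,a,L)$ and $(B',a',L')$ be blocks of sizes $(n,\ell)$ and $(n',\ell')$.
\begin{compactenum}[\rm (a)]
\item In $A = B[v]/(v^2)$, the ideal $\fa = (a) + (vL)$ is its own annihilator. So $\fa = \fb$ is a balanced pair of size $(n+1,\ \ell+1,\ \ell+1)$.
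\item In $A = B \otimes_k B'$, the annihilator of $\fb = (a-a')$ is $\fa = (a+a') + (LL')$. This is a balanced pair of size $(n+n',\ \ell\ell'+1,\ 1)$.
\end{compactenum}
\end{proposition}

\begin{proof}
In both cases $A$ is a complete intersection of quadrics, and the ideals are generated by the stated numbers of linearly independent quadrics. So we only need to compute the annihilators.

(a) We have $\fa = aB \oplus v \ann_B(a)$. An element $p + qv$ with $p,q \in B$ kills $\fa$ if and only if $qa = 0$ and $p$ kills $(a)+(L) = \ann_B(a)$. Since $B$ is Gorenstein, the second condition says that $p \in aB$. Hence $\ann(\fa) = \fa$.

(b) We have $(a+a')(a-a') = 0$ and $LL'(a-a') = 0$, so $\fa \subset \ann(\fb)$. For the other inclusion, choose a vector space complement $N$ to $aB$ in $\ann_B(a)$ which is contained in the ideal $(L)$, and a complement $U$ to $\ann_B(a)$ in $B$. Then $B = U \oplus aU \oplus N$, and $a$ is injective on $U$. Put $F = U \oplus aU$, and decompose $B' = F' \oplus N'$ in the same way. Each summand of
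\[
A = (F \otimes F') \oplus (F \otimes N') \oplus (N \otimes F') \oplus (N \otimes N')
\]
is stable under $a$ and $a'$, so we can compute the kernel of $a-a'$ one summand at a time.

An element of $F \otimes F'$ is uniquely of the form $p + qa + ra' + saa'$ with $p,q,r,s \in U \otimes U'$. Its product with $a-a'$ is $pa - pa' + (r-q)aa'$. If this is zero, then $p=0$ and $q=r$, and the element is $(q+sa)(a+a')$. On $F \otimes N'$, both $a-a'$ and $a+a'$ act as $a$, whose kernel on this summand equals its image. So here the kernel of $a-a'$ is $(a+a')(F \otimes N')$, and the same argument applies to $N \otimes F'$. Finally, $N \otimes N'$ is contained in the ideal $(LL')$. In each case the kernel lies in $\fa$.
\end{proof}

We need two more pairs. Non-licci ideals for the corresponding triples are known \cite{cvw, gnw}, and we record examples that work over every field.

\begin{lemma} \label{lem:known}
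There are balanced pairs of sizes $(4,4,2)$ and $(3,5,2)$.
\end{lemma}

\begin{proof}
In $k[x,y,z,w]/(x^2,y^2,z^2,w^2)$, the annihilator of $(xy,zw)$ is $(x,y) \cap (z,w) = (xz,xw,yz,yw)$. This gives the first pair.

For the second, let $A = k[x,y,z]/(x^3,y^3,z^3)$, let $\fb = (xyz,\ x^2y+y^2z+z^2x)$, and let $\fa = \ann(\fb)$. Both ideals are stable under the cyclic permutation of the variables, and $A_4$ is spanned by the orbits of $x^2yz$ and $x^2y^2$. The ideal $\fb$ contains the first orbit, and it contains $y(x^2y+y^2z+z^2x) = x^2y^2 + xyz^2$. So $\fb_4 = A_4$. As the socle of $A$ is in degree 6, it follows that $\fa$ vanishes in degrees at most 2, and that $\fa_3$ is the orthogonal complement of $\fb_3$ in the 7-dimensional space $A_3$. Thus $\dim \fa_3 = 5$. Since $\fa_3$ contains $x^2y$ and its cyclic permutations, we have $A_1\fa_3 = A_4$. Therefore $\fa$ is generated by $\fa_3$.
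\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have blocks of sizes $(2,2)$ and $(4,1)$. Proposition~\ref{prop:pairs}(a) gives balanced pairs of sizes $(3,3,3)$ and $(5,2,2)$, and Proposition~\ref{prop:pairs}(b) gives the sizes $(4,5,1)$, $(6,3,1)$ and $(8,2,1)$. Lemma~\ref{lem:known} adds $(4,4,2)$ and $(3,5,2)$.

Condition \eqref{eqn:nondynkin}, the list \eqref{eqn:nine} and the set of sizes of balanced pairs are all symmetric in $d$ and $t$, so we may assume that $d \ge t$. Condition \eqref{eqn:nondynkin} fails for $d=t=1$. The other cases are as follows.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|c}
t & d & \text{range of \eqref{eqn:nondynkin}} & \text{balanced pair} & \text{not covered}\\ \hline
\ge 3 & \ge 3 & c \ge 3 & (3,3,3) & \\
2 & \ge 5 & c \ge 3 & (3,5,2) & \\
2 & 4 & c \ge 4 & (4,4,2) & \\
2 & 2,\ 3 & c \ge 4 & (5,2,2) & c=4\\
1 & \ge 5 & c \ge 4 & (4,5,1) & \\
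1 & 3,\ 4 & c \ge 5 & (6,3,1) & c=5\\
1 & 2 & c \ge 7 & (8,2,1) & c=7
\end{array}
\]
In each row, Proposition~\ref{prop:balanced} gives the required ideal for every $c$ in the range except the one in the last column. These exceptions are exactly the triples in \eqref{eqn:nine} with $d \ge t$.
\end{proof}

\begin{remark} \label{rmk:explicit}
Let $Q = (x^2-w^2,\ y^2,\ yz-xw,\ z^2-xy)$, and let $Q'$ be the same ideal in new variables $x',y',z',w'$. The non-licci ideals that we obtain for $(5,2,2)$, $(6,3,1)$ and $(8,2,1)$ are
\[
Q + (v^2,\ xz,\ vw), \qquad Q + (u^2,\ v^2,\ xz+uv,\ uw,\ vw), \qquad Q + Q' + (xz+x'z',\ ww').
\]
The first is linked to itself. The decompositions in the proof of Proposition~\ref{prop:pairs} give the Hilbert functions $(1,5,8,2)$, $(1,6,12,6,1)$ and $(1,8,26,40,26,8,1)$.

A quadratic Gorenstein $\mathbf{Q}$-algebra with Hilbert function $(1,6,12,6,1)$ was found in \cite[Example 4.3]{mss} as an example of a non-Koszul ring. Theorem~\ref{thm:hu} applies to it, so the case $(6,3,1)$ in characteristic 0 is implicit there. A quadric section of our third example has the same $h$-vector as the variety of eleven-dimensional pure spinors, which has codimension 9 and is cut out by 11 quadrics \cite[\S 5]{bn}.
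\end{remark}

\begin{remark}
None of the triples \eqref{eqn:nine} is the size of a balanced pair with $e=2$. Indeed, assume that $d \ge t$. If $c=4$, then $\fa_2$ and $\fb_2$ are orthogonal complements in $A_2$, so $d+t=6$. If $t=1$, then $A/\fa$ is Gorenstein with socle degree $c-2$, so its Hilbert function $h$ is symmetric. For $c=5$ this gives $10-d = h_2 = h_1 = 5$. For $c=7$ and $d=2$ it contradicts $h_2 = 19$ and $h_3 \ge 35-14 = 21$.
\end{remark}


\end{document}
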